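# Witnessing every entangled state in a network without inputs and without trust

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known schemes that detect every entangled state rely on a trusted device or on freely chosen inputs. In this work, we show that neither is needed if the sources are independent. For any finite-dimensional entangled state of $N$ parties, we construct a noise-robust witness in a network of $N+1$ untrusted parties, each performing one fixed measurement. No smaller number of parties suffices, and for bipartite states the network is the triangle. The same measurements detect every genuinely multipartite entangled state, and they self-test every state, pure or mixed, up to one global complex conjugation. In this construction the tested source also distributes classical randomness, which we remove in two ways. With one more party, a single copy of the state suffices. For bipartite states, finitely many copies suffice in the triangle itself.

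## I. Introduction

Some entangled states behave classically in every standard Bell experiment [1]. This has prompted a search for larger experiments that reveal the entanglement of any state under as few assumptions as possible. Networks are natural candidates, since their independent sources allow nonclassicality to appear even without inputs.

Sarkar [2] studied this question for swap-steering [3], a form of network steering [4] with one trusted party. One trusted measurement was shown to detect all states with a negative partial transpose, and a class of states violating the cross-norm criterion. Arbitrary bipartite entangled states were detected by letting the trusted party perform tomography. That work asks whether a single measurement always suffices, whether the result extends to many parties, and whether trust can be removed.

To our knowledge, all other schemes that cover every entangled state use trust or inputs. Those of [5,6] need trusted quantum inputs. Bowles et al. [7] replaced these by self-tested ones, using four parties with classical inputs. Also with inputs, Šupić et al. [8] self-tested all pure states from exact statistics, and Sarkar et al. [9] self-tested extremal measurements and remotely prepared states. Sekatski and Pauwels [10] treated mixed states in a broadcast scenario with inputs, which needs no independent sources. They identify the state up to mixtures of partial transposes, and leave open both robustness and the certification of genuine multipartite entanglement for mixed states. Without auxiliary entanglement, many copies of any distillable state violate a Bell inequality [11].

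Much less is known when there is neither trust nor inputs. Fritz's construction in the triangle [12] certifies a source whose state is already Bell nonlocal. The distributions of [13] are also known to require entangled sources [14], but they are produced by particular states.

Here we remove trust and inputs together, for every entangled state and any number of parties. We first give an explicit witness. We then show that the same data identify the state robustly, with no ambiguity under partial transposition. Finally, we show that in the triangle the weak correlations of the state itself can replace shared randomness.

## II. Preliminaries

Consider parties $A_1,\dots,A_N$, with $N\ge2$, and a hub $C$. The tested source $S_0$ sends a state $\omega$ on $\bigotimes_iH_i^0$ to the $A_i$. Each auxiliary source $S_i$ sends a state $\tau_i$ on $H_i\otimes K_i$ to $A_i$ and $C$. This is the geometry of [8], but now everyone performs a single measurement:

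$$p(o_1,\dots,o_N,o_C)=\mathrm{Tr}\Big[\Big(\bigotimes_iM^i_{o_i}\otimes Q_{o_C}\Big)\Big(\omega\otimes\bigotimes_i\tau_i\Big)\Big].\tag{1}$$

All states and measurements are unknown, and their dimensions are finite but arbitrary. For $N=2$, this is the triangle network.

A *free class* $\mathcal C$ is a set of $N$-partite states closed under mixing, limits, complex conjugation and local filtering. Filtering means applying local completely positive maps and normalising. Examples are the fully separable states, the biseparable states, and the bipartite states of Schmidt number at most $r$.

We embed each share of the target state $\rho$ in $m$ qubits and write $d=2^m$, $n=Nm$ and $D=2^n$. If $\rho\notin\mathcal C$, the separation theorem gives a Hermitian $W$ on these qubits such that

$$\|W\|_\infty\le1,\qquad \mathrm{Tr}(W\rho')\ge0\ \ \text{for all }\rho'\in\mathcal C,\qquad \mathrm{Tr}(W\rho)<0.\tag{2}$$

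We use Pauli strings $P_g$ on $m$ *data* qubits and two *reference* qubits, indexed by $g\in G=\mathbb F_2^{2(m+2)}$. The subgroup $G_0$ indexes the strings on the data qubits. We have

$$P_gP_h=\mu(g,h)P_{g+h},\qquad \mu(h,g)=\mu(g,g+h)=\overline{\mu(g,h)},\tag{3}$$

where $\mu=\pm1$ for commuting strings and $\mu=\pm \mathrm i$ otherwise. A *context* is a pair $(g,h)$ of distinct, nonzero, commuting strings. For $j=1,2,3$, let $e(k,j)$ index the Pauli matrix $\sigma_j$ on data qubit $k$. Let $r(i,j)$ index $\sigma_j$ on reference qubit number $i \bmod 2$.

For signs $\nu=(\nu_1,\nu_2,\nu_3)$ with product $1$, define the tetrahedral states and their duals by

$$v_\nu=\tfrac12\Big(\mathbb 1+\tfrac1{\sqrt3}\sum_j\nu_j\sigma_j\Big),\qquad t_\nu=3v_\nu-\mathbb 1 .$$

We use the same symbols for their tensor products on $n$ qubits, where $\nu$ takes $D^2$ values. Then $\mathrm{Tr}\,t_\nu=1$, $\|t_\nu\|_\infty=D$, $\|t_\nu\|_1=3^n$, and

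$$\mathrm{Tr}(t_\nu v_{\nu'})=D\,\delta_{\nu\nu'},\qquad X=\frac1D\sum_\nu \mathrm{Tr}(Xv_\nu)\,t_\nu\quad\text{for all }X.\tag{4}$$

## III. Witness for any entangled state

Following Fritz [12], we let the sources supply labels that act as settings, and we ask the parties to report them. This alone does not convert the schemes of [7,8]. Every label received by the hub is also known to some $A_i$, so labels cannot serve as the secret tomography settings those schemes need.

We therefore use the labels only for tests. The tomography is done by one fixed, extremal measurement of the hub, which the tests certify. Extremal measurements were certified with inputs in [9,15].

Party $A_i$ outputs $(x_i,z_i,a_i)$, where $x_i\in G$, $a_i\in G_0$, and $z_i$ is either $0$ or a context. The hub outputs labels $z_1',\dots,z_N'$ and a string $c$ of $2n+2(N-1)$ bits. Write $x=x_1$ and $z=(z_1,\dots,z_N)$. Signs are read from the outputs as follows.

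- The first bit of $a_i$ encodes a sign $s_i$.
- Let $z(i,g,h)$ be the value of $z$ with $z_{i+1}=(g,h)$ and all other entries $0$, with indices modulo $N$. For this $z$, the first two bits of $c$ encode signs $c_g,c_h$, and we set $c_{g+h}=\mu(g,h)c_gc_h$.
- For $z=0$, the string $c$ encodes a triple $\nu^{i,k}$ with product $1$ for each data qubit $k$ of each $A_i$. It also encodes a triple $\beta^i$ with product $-1$ for each $i<N$.

Let $\eta\ge0$ be the smallest number such that the following conditional correlators satisfy, for all indices,

$$\langle s_ic_k\mid x=k,\ z=z(i,g,h)\rangle\ge1-\eta,\qquad k\in\{g,h,g+h\},\tag{5}$$

$$\langle s_is_{i+1}\beta^i_j\mid x=r(i,j),\ z=0\rangle\ge1-\eta,\tag{6}$$

$$\langle s_i\nu^{i,k}_j\mid x=e(k,j),\ z=0\rangle\ge\tfrac1{\sqrt3}-\eta.\tag{7}$$

Let $\varepsilon$ be the probability that $x_i\ne x_1$ or $z_i\ne z_i'$ for some $i$. Let $p_{\min}$ be the smallest probability among the conditioning events above and the event $x=z=0$. Define

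$$\gamma=\eta+\frac{12N\sqrt\varepsilon}{p_{\min}},\qquad \hat\rho=\sum_{a,\nu}p(a,\nu\mid x=z=0)\,P_a\,\bar t_\nu\,P_a,\tag{8}$$

where $P_a=\bigotimes_iP_{a_i}$ acts on the data qubits and the bar denotes complex conjugation. Both quantities depend only on the observed distribution. Our functional is

$$\mathcal S_W=-\mathrm{Tr}(W\hat\rho)-\kappa\,\gamma^{1/4},\qquad \kappa=56\,n\,12^n,\tag{9}$$

with $\mathcal S_W=-\infty$ if $p_{\min}=0$.

**Fact 1.** *Let $\mathcal C$ be a free class and let $W$ satisfy (2). If $\omega\in\mathcal C$, then $\mathcal S_W\le0$ for all auxiliary states and all measurements in (1).*

The proof is in Appendix B. We now give a strategy that violates this bound.

The source $S_0$ sends $\rho$ and a shared random label $x\in G$. Each $S_i$ sends $m+2$ pairs $|\phi^+\rangle$ and a shared random label $z_i$. Every label value has positive probability, and all labels are reported faithfully.

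If $x\ne0$, party $A_i$ measures $P_x$ on her halves of the pairs and reports the result as $s_i$. If $x=0$, she measures her share of $\rho$ and her data qubits in the Bell basis $\{(P_{a_i}\otimes\mathbb 1)|\phi_d^+\rangle\}$.

If $z=z(i,g,h)$, the hub measures $\bar P_g$ and $\bar P_h$ on $K_i$. If $z=0$, it measures $\{\bar v_\nu/2\}$ on every data qubit. In that case it also obtains $\beta^i_j$ by measuring $\sigma_j\otimes\sigma_j$ on reference qubit $i\bmod2$ of $K_i$ and $K_{i+1}$. For other $z$, it outputs a fixed $c$.

Each of these procedures is one fixed measurement on the received systems. Since $P_g\otimes\bar P_g$ stabilises the pairs, (5) and (6) hold with $\eta=0$. The hub's outcome $\nu$ has probability $D^{-2}$ and leaves the parties' data qubits in the state $v_\nu$. Hence (7) holds with $\eta=0$, and

$$p(a,\nu\mid x=z=0)=D^{-3}\,\mathrm{Tr}(P_a\rho P_a\,\bar v_\nu).\tag{10}$$

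Thus $\gamma=0$, and (4) gives $\hat\rho=\rho$. We obtain

$$\mathcal S_W=-\mathrm{Tr}(W\rho)>0.\tag{11}$$

Therefore every entangled state is detected without inputs or trust. Other choices of $\mathcal C$ certify genuine multipartite entanglement, or the Schmidt number, of any state. The measurements depend only on $N$ and $m$. Since $\mathcal S_W$ is continuous near the ideal distribution, the violation survives sufficiently small noise of any kind in all devices.

*Minimality of the network.—* If one source reaches all parties, it can sample their outputs classically. Hence $N+1$ parties are necessary. For $N=2$, all three links are necessary too. If two of the three parties share no source, their outputs are independent. Classical sources can then sample these outputs and pass them to the remaining party, who samples its own output conditionally.

## IV. Self-testing any state without inputs

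Fact 1 follows from a stronger statement, which says that the source must contain the state $\hat\rho$.

**Fact 2.** *Consider any model (1) with $\gamma<1$. There is a local filter of $A_2$ that succeeds with probability $p(x_2=0)$ and turns $\omega$ into a state $\omega_0$. There is also a product of local channels $\Phi=\bigotimes_i\Phi_i$ such that*

$$\min\big\{\|\Phi(\omega_0)-\hat\rho\|_1,\ \|\Phi(\omega_0)-\hat\rho^{T}\|_1\big\}\le\kappa\,\gamma^{1/4}.\tag{12}$$

The proof is in Appendix B. The transpose is global, and it is unavoidable because conjugating an entire model preserves its statistics. The filter appears because $S_0$ knows $x$ and need only supply $\rho$ when $x=0$. In our strategy this event can have probability arbitrarily close to one.

One more untrusted party $E$ removes both the filter and the label carried by $S_0$. Let independent sources $T_i$ connect $E$ to each $A_i$, and let $E$ output $x_1',\dots,x_N'$. In (5)–(8), the event $x=g$ now means $x_1=\dots=x_N=g$. Also, $\varepsilon$ is now the probability that $x_i\ne x_i'$ or $z_i\neq z_i'$ for some $i$.

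In the ideal strategy, $T_i$ sends a uniform label $x_i$, which $A_i$ uses in place of $x$. The source $S_0$ sends one copy of $\rho$ and nothing else. Call the resulting distribution $p_\rho$.

**Fact 3.** *In this network, with arbitrary quantum sources $S_i$ and $T_i$, the bound (12) holds with $\omega_0=\omega$ whenever $\gamma<1$. In particular, a state $\omega$ can generate $p_\rho$ if and only if local channels convert it into $\rho$ or into $\rho^T$.*

The proof is in Appendix B. This is a counterpart of Buscemi's characterisation of state conversion [5], with no inputs and no trusted preparations. It gives a tight lower bound on every entanglement monotone that is invariant under complex conjugation.

## V. The triangle without shared randomness in the tested source

We return to the triangle and let $S_0$ emit only copies of a bipartite entangled state $\rho$. The parties may then be unable to agree on even one random bit, so the label $x$ is no longer available.

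Since $\rho$ is not a product state, some local measurements on it give correlated outcomes $b_1,b_2\in\{\pm1\}$. Measuring $L$ copies gives strings $y_1,y_2$. Their correlation certifies that the hub cannot guess either string, so a random hash of $y_i$ could serve as a label.

There is no trusted seed with which to select a hash function. We therefore use all of them, an idea borrowed from randomness amplification [16].

The experiment has one *block* for each pair of functions $J_1,J_2:\{\pm1\}^L\to G$. A block contains one further copy of $\rho$ and $m+2$ pairs from each auxiliary source. In block $(J_1,J_2)$, party $A_i$ follows Sec. III with the label $x_i=J_i(y_i)$.

The labels $z_1,z_2$ are uniform and common to all blocks, and the hub acts in every block as before. All results are reported, including $y_1$ and $y_2$. Call the distribution $p_L$.

**Fact 4.** *For every bipartite entangled $\rho$ and all sufficiently large $L$, no distribution in some neighbourhood of $p_L$ has a model (1) with separable $\omega$.*

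The proof is in Appendix B. Thus finitely many copies of any bipartite entangled state, including any bound entangled state, can be certified in the triangle with nothing else on their link.

## VI. Discussions

We have shown that independence of the sources can replace both trust and free choice in detecting arbitrary entanglement. This answers the questions of [2] about removing trust and about many parties. Appendix C shows that a violation also certifies entanglement in every auxiliary source.

The remaining question of [2] has a short answer within swap-steering. Let the trusted party measure an eigenbasis of an entanglement witness $W$, with eigenvalues $w_a$. Product hidden states give $\sum_aw_a\,p(a,0)\ge0$. The swapping strategy of [2] gives $\mathrm{Tr}(W\rho)/d^2<0$. Hence one trusted projective measurement always suffices.

Our results have limitations. We assume quantum theory and work with the distribution of a single round. The constant $\kappa$ is not optimised, and the noise it provably tolerates is far below experimental levels. As in [2,7,8], the auxiliary sources are maximally entangled, so we do not settle whether every entangled state is nonlocal using only its own copies [11]. It also remains open whether, in the triangle, one copy with no accompanying label always suffices.

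## References

[1] R. F. Werner, Phys. Rev. A **40**, 4277 (1989); J. Barrett, Phys. Rev. A **65**, 042302 (2002).

[2] S. Sarkar, *Witnessing network steerability of every bipartite entangled state without inputs*, arXiv:2406.11994.

[3] S. Sarkar, *Network quantum steering enables randomness certification without seed randomness*, arXiv:2307.08797.

[4] B. D. M. Jones, I. Šupić, R. Uola, N. Brunner and P. Skrzypczyk, *Network quantum steering*, arXiv:2106.04482.

[5] F. Buscemi, Phys. Rev. Lett. **108**, 200401 (2012).

[6] C. Branciard, D. Rosset, Y.-C. Liang and N. Gisin, Phys. Rev. Lett. **110**, 060405 (2013).

[7] J. Bowles, I. Šupić, D. Cavalcanti and A. Acín, Phys. Rev. Lett. **121**, 180503 (2018).

[8] I. Šupić, J. Bowles, M.-O. Renou, A. Acín and M. J. Hoban, Nat. Phys. **19**, 670 (2023).

[9] S. Sarkar, A. C. Orthey, Jr. and R. Augusiak, Nat. Phys. **22**, 446 (2026).

[10] P. Sekatski and J. Pauwels, *All entangled states are nonlocal and self-testable in the broadcast scenario*, arXiv:2512.15656.

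[11] V. Barizien, N. Brunner, E. Donnadieu and P. Sekatski, *All distillable states are multi-copy Bell nonlocal*, arXiv:2612.24527.

[12] T. Fritz, New J. Phys. **14**, 103001 (2012).

[13] M.-O. Renou et al., Phys. Rev. Lett. **123**, 140401 (2019).

[14] P. Sekatski, S. Boreiri and N. Brunner, Phys. Rev. Lett. **131**, 100201 (2023).

[15] A. Acín, S. Pironio, T. Vértesi and P. Wittek, Phys. Rev. A **93**, 040102 (2016).

[16] K.-M. Chung, Y. Shi and X. Wu, *Physical randomness extractors*, arXiv:1402.4797.

[17] N. D. Mermin, Phys. Rev. Lett. **65**, 3373 (1990); A. Natarajan and T. Vidick, arXiv:1610.03574.

[18] M.-O. Renou et al., Nature **600**, 625 (2021).

[19] W. T. Gowers and O. Hatami, Sb. Math. **208**, 1784 (2017).

[20] M. Tomamichel, C. Schaffner, A. Smith and R. Renner, IEEE Trans. Inf. Theory **57**, 5524 (2011); R. König, R. Renner and C. Schaffner, IEEE Trans. Inf. Theory **55**, 4337 (2009).

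## Appendix A: Certifying the labels and the hub's measurement

We add ancillas to the auxiliary sources so that all measurements are projective. A *dummy* of a system is an independent system with the same reduced state. We repeatedly use $\||\psi\rangle\langle\psi|-|\psi'\rangle\langle\psi'|\|_1\le2\|\psi-\psi'\|$ for vectors of norm at most one.

**Lemma 1.** *Every model (1) has a labelled version with the same measurements, in which the sources independently draw labels $x,z_i$ and emit states $\omega_x,\tau_i^{z_i}$. The state $\omega_x$ results from a measurement on $H_2^0$ and has probability $p(x_2=x)$. The state $\tau_i^{z_i}$ results from a measurement on $K_i$. The joint distribution $q$ of drawn labels and outputs satisfies*

$$\|q-p\|_1\le4N\sqrt{2\varepsilon},\tag{A1}$$

*where the labels in $p$ are the reported values $x_1,z_1,\dots,z_N$. If only the labels $z_i$ are treated, $\omega$ is unchanged.*

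*Proof.* Let $\Pi^0_\ell$ be the projector of $A_1$ for $x_1=\ell$, and let $\Pi^i_\ell$ be that of $A_i$ for $z_i=\ell$. Let $R^0_\ell$ be the projector of $A_2$ for $x_2=\ell$, applied to $H_2^0$ and a dummy of $H_2$. Let $R^i_\ell$ be the hub's projector for $z'_i=\ell$, applied to $K_i$ and fresh dummies of the other $K_j$. Let $\Psi$ purify all systems.

By independence of the sources, the dummies do not change the joint statistics of the two reports of a label. Hence $\sum_\ell\langle\Pi^j_\ell R^j_\ell\rangle\ge1-\varepsilon$ for $j=0,\dots,N$. The isometries $\Pi^j=\sum_\ell\Pi^j_\ell\otimes|\ell\rangle_j$ and $R^j=\sum_\ell R^j_\ell\otimes|\ell\rangle_j$ therefore satisfy

$$\|(\Pi^j-R^j)\Psi\|\le\sqrt{2\varepsilon}.$$

Each $R^j$ with $j\ge1$ commutes with every $\Pi^k$. In $R^N\cdots R^0\Psi$, replace the rightmost factor by the corresponding $\Pi^j$, move it to the left, and repeat. The total error is at most $(N+1)\sqrt{2\varepsilon}\le2N\sqrt{2\varepsilon}$.

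Applying the $\Pi^j$ leaves $p$ unchanged, since they are coarse-grainings of the parties' own measurements. Each $R^j$ acts on one source and its dummies, so applying the $R^j$ and discarding the dummies gives the labelled model. ∎

The next lemma uses Pauli consistency tests in the style of [17]. It fixes the complex conjugation through source independence, an idea from [8,18]. Its isometry is the usual one for approximate representations [19].

**Lemma 2.** *Let $\Psi=\bigotimes_i\Psi_i$, with unit vectors $\Psi_i\in H_i\otimes K_i$. Suppose we are given:*

- *Hermitian unitaries $U^i_g$ on $H_i$ for $g\in G$, with $U^i_0=\mathbb 1$;*
- *for each $i$ and each context, commuting Hermitian unitaries $C_g^i,C_h^i$ on $K_i$, which may depend on the context, with $C^i_{g+h}=\mu(g,h)C^i_gC^i_h$;*
- *a projective measurement on $\bigotimes_iK_i$ with outcomes $(\nu,\beta)$ as in Sec. III, and sign observables $\hat\nu^{i,k}_j,\hat\beta^i_j$.*

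*Assume that, for all indices,*

$$\|(U^i_k-C^i_k)\Psi\|\le\delta,\qquad k\in\{g,h,g+h\},\tag{A2}$$

$$\|(U^i_{r(i,j)}U^{i+1}_{r(i,j)}-\hat\beta^i_j)\Psi\|\le5\delta,\tag{A3}$$

$$\langle U^i_{e(k,j)}\hat\nu^{i,k}_j\rangle\ge\tfrac1{\sqrt3}-\delta.\tag{A4}$$

*Let $\zeta_\nu$ be the subnormalised state of $\bigotimes_iH_i$ for the outcome $\nu$. Then there is a product $\mathcal E=\bigotimes_i\mathcal E_i$ of channels from $\mathbb C^d$ to $H_i$ such that*

$$\sum_\nu\|\zeta_\nu-D^{-2}\mathcal E(\tilde v_\nu)\|_1\le46\,nD^2\sqrt\delta,\tag{A5}$$

*where either $\tilde v_\nu=v_\nu$ for all $\nu$, or $\tilde v_\nu=\bar v_\nu$ for all $\nu$.*

*Proof.* Assume $\delta\le1/250$, since otherwise the bound exceeds $2$ and is trivial. We omit the party index where possible.

*Step 1: the Pauli relations.* For commuting $g,h$,

$$\|(U_gU_h-\mu(g,h)U_{g+h})\Psi\|\le3\delta.\tag{A6}$$

For a context, this follows by applying (A2) three times. The other commuting cases are exact.

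By (A2), a product of $l$ operators $U$ acts on $\Psi$ like a unitary on $K_i$, up to error $l\delta$. This gives a rule for rewriting products acting on $\Psi$. If a unitary factor $X$ on $H_i$ has $l$ operators $U$ to its right, replacing it by a unitary $Y$ on $H_i$ costs at most $\|(X-Y)\Psi\|+2l\delta$.

For anticommuting $g,h$, define

$$F_{gh}=\overline{\mu(g,h)}\,U_{g+h}U_gU_h .$$

Take anticommuting $g,h\in G_0$, and let $u,w$ index $\sigma_1,\sigma_2$ on either reference qubit. The strings $g+u$ and $h+w$ commute. By (A6), $U_{g+h+u+w}U_{g+u}U_{h+w}\Psi$ is within $3\delta$ of $\mu(g,h)\mu(u,w)\Psi$.

Split each of these three factors into its data and reference parts, working from left to right. This costs $7\delta+5\delta+3\delta$. By (A6), the commutator of a data factor and a reference factor has norm at most $6\delta$ on $\Psi$. Three swaps then move all data factors to the left, at cost $8\delta+12\delta+10\delta$. Altogether,

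$$\|(F_{gh}F_{uw}-\mathbb 1)\Psi\|\le48\delta.\tag{A7}$$

Now take $u=r(i,1)$ and $w=r(i,2)$, so that $\mu(u,w)=\mathrm i$. The observables $\hat\beta^i_j$ commute and have product $-\mathbb 1$. Three uses of (A3) give

$$\|(F^i_{uw}F^{i+1}_{uw}-\mathbb 1)\Psi\|\le15\delta.\tag{A8}$$

Since $\Psi$ is a product, $\mathrm{Re}\big(\langle F^i_{uw}\rangle\langle F^{i+1}_{uw}\rangle\big)\ge1-(15\delta)^2/2$. Each of the two expectations has at least this modulus. So each of the two operators acts on $\Psi$ as a phase, up to error $15\delta$.

Every party occurs in some relation (A8). By (A7), each party therefore has a phase $\theta$ with $\|(F_{gh}-\theta)\Psi\|\le63\delta$ for all anticommuting $g,h\in G_0$.

Equation (3) gives $F_{gh}^\dagger=F_{g,g+h}$. Both $\langle F_{gh}\rangle$ and its conjugate are thus within $63\delta$ of $\theta$, so $|\mathrm{Im}\,\theta|\le63\delta$. Hence $\theta$ is within $63\sqrt2\,\delta\le90\delta$ of a sign $f_i$, and

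$$\|(F^i_{gh}-f_i)\Psi\|\le153\delta.\tag{A9}$$

By (A7), $\|(F^i_{uw}-f_i)\Psi\|\le201\delta$ for both reference qubits. Then (A8) gives $|f_if_{i+1}-1|\le417\delta<2$, so all the signs agree.

Suppose they equal $+1$. Then (A6) and (A9) give, for all $g,h\in G_0$,

$$\|(U_gU_h-\mu(g,h)U_{g+h})\Psi\|\le153\delta.\tag{A10}$$

If they equal $-1$, the same holds with $\bar\mu$ in place of $\mu$. The rest of the proof then applies with $P_g,\sigma_j,v_\nu,t_\nu$ conjugated, and yields $\tilde v_\nu=\bar v_\nu$.

*Step 2: extracting the qubits.* Define an isometry $V_i:H_i\to\mathbb C^d\otimes\mathbb C^d\otimes H_i$ by

$$V_i\psi=\frac1d\sum_{g\in G_0}(P_g\otimes\mathbb 1)|\phi_d^+\rangle\otimes U_g\psi .$$

We call the first $\mathbb C^d$ the extracted register and let $P_h$ act on it. By (3),

$$(P_hV_i-V_iU_h)\Psi=\frac1d\sum_{k\in G_0}(P_k\otimes\mathbb 1)|\phi^+_d\rangle\otimes\big(\mu(k,h)U_{k+h}-U_kU_h\big)\Psi.$$

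The Bell vectors are orthonormal, so (A10) gives

$$\|(P_hV_i-V_iU_h)\Psi\|\le153\delta.\tag{A11}$$

Let $\varrho_i$ be the state of $V_i\Psi_i$ with $K_i$ traced out. For $h\neq0$, the vector $P_hV_i\Psi_i$ is within $154\delta$ of $C_hV_i\Psi_i$. Hence $\|P_h\varrho_iP_h-\varrho_i\|_1\le308\delta$. Averaging over $h$ shows that $\varrho_i$ is within $308\delta$ of $\mathbb 1/d\otimes\xi_i$ for some state $\xi_i$. With $V=\bigotimes_iV_i$ and $\xi=\bigotimes_i\xi_i$, we get

$$\Big\|\sum_\nu V\zeta_\nu V^\dagger-\frac{\mathbb 1}D\otimes\xi\Big\|_1\le308N\delta.\tag{A12}$$

*Step 3: the conditional states.* For each extracted qubit, define

$$\Gamma_{i,k}=\tfrac12\Big(\mathbb 1+\tfrac1{\sqrt3}\sum_j\sigma_j^{i,k}\hat\nu_j^{i,k}\Big).$$

These are commuting projectors. By (A4) and (A11), the expectation of $\mathbb 1-\Gamma_{i,k}$ in $V\Psi$ is at most $77\sqrt3\,\delta\le134\delta$. Their product $\Gamma$ therefore satisfies

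$$\|(\mathbb 1-\Gamma)V\Psi\|\le\Delta,\qquad\Delta=\sqrt{134n\delta}.$$

On the outcome $\nu$, the operator $\Gamma$ projects the extracted registers onto the pure state $v_\nu$. So there are operators $\xi_\nu\ge0$ with

$$\sum_\nu\|V\zeta_\nu V^\dagger-v_\nu\otimes\xi_\nu\|_1\le2\Delta.\tag{A13}$$

It remains to show that $\xi_\nu$ carries almost no information about $\nu$. By (A12) and (A13), $\sum_\nu v_\nu\otimes\xi_\nu$ is within $2\Delta+308N\delta$ of $\mathbb 1/D\otimes\xi$. Multiply both by $t_\nu/D$ and trace out the extracted registers. This does not increase the trace norm, so (4) gives

$$\|\xi_\nu-D^{-2}\xi\|_1\le2\Delta+308N\delta.$$

Using $D\ge4$, $N\le n$ and $\delta\le1/250$, we conclude that

$$\sum_\nu\|V\zeta_\nu V^\dagger-D^{-2}v_\nu\otimes\xi\|_1\le(D^2+1)(2\Delta+308N\delta)\le46\,nD^2\sqrt\delta .$$

Choose channels $\mathcal R_i$ with $\mathcal R_i(V_iXV_i^\dagger)=X$ for all $X$. Then $\mathcal E_i(X)=\mathcal R_i(X\otimes\xi_i)$ satisfies (A5). ∎

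## Appendix B: Witnesses

**Proof of Fact 2.** Pass to the labelled model of Lemma 1. Conditioning on an event of $p$-probability at least $p_{\min}$ multiplies the distance (A1) by at most $2/p_{\min}$. The conditional distributions of $p$ and $q$ thus differ by at most $12N\sqrt\varepsilon/p_{\min}$. Since $\gamma<1$, these events also have positive probability under $q$. Hence $q$ satisfies (5)–(7) with $\gamma$ in place of $\eta$. Put $\delta=\sqrt{2\gamma}\ge\gamma$.

We build the objects of Lemma 2 from the states $\tau_i^0$.

- Let $U_g^i$ be the observable $s_i$, applied to $H_i$ and a dummy of $H_i^0$ in the marginal state of $\omega_g$.
- For a context $(g,h)$, let $C^i_g,C^i_h$ be the observables $c_g,c_h$, applied to $K_i$ and dummies of the other $K_j$. These dummies are prepared according to the labels $z(i,g,h)$.
- Let $(\nu,\beta)$ be given by the hub's actual measurement.

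Absorb each dummy and its purification into the corresponding $H_i$ or $K_i$. Absorb a purification of $\tau_i^0$ into $H_i$. This defines $\Psi_i$.

The tests (5) and (7) involve only one $A_i$ and the hub, so the dummies leave their values unchanged. This gives (A2) and (A4).

For (A3), the dummies matter, because the shares of $\omega_g$ may be correlated. Fix $g=r(i,j)$ and adjoin a purification of $\omega_g$ to $\Psi$. Let $\hat s_i,\hat s_{i+1}$ be the sign observables acting on the actual shares of $\omega_g$. By (5), both $\hat s_i\Psi$ and $U_g^i\Psi$ are within $\delta$ of $C_g^i\Psi$, for any fixed context containing $g$. The same holds for party $i+1$. Thus $U^i_gU^{i+1}_g\Psi$ is within $4\delta$ of $\hat s_i\hat s_{i+1}\Psi$. By (6), the latter is within $\delta$ of $\hat\beta^i_j\Psi$. This proves (A3).

Let $M_a=\bigotimes_iM^i_{a_i}$ be the parties' effect for the outcome $a$. Then

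$$q(a,\nu\mid x=z=0)=\mathrm{Tr}[M_a(\omega_0\otimes\zeta_\nu)].$$

Take the channels $\mathcal E_i$ from Lemma 2. Following [5], define $\Phi_i$ by teleportation. It prepares $|\phi_d^+\rangle$ and measures $\{(\mathrm{id}\otimes\mathcal E_i^*)(M^i_{a_i})\}$ on $H_i^0$ and the first half. It then applies $P_{a_i}$ to the second half and outputs it.

Let $\vartheta_a$ be the subnormalised joint output before the corrections. Then

$$\Phi(\omega_0)=\sum_aP_a\vartheta_aP_a,\qquad \mathrm{Tr}[M_a(\omega_0\otimes\mathcal E(X))]=D\,\mathrm{Tr}(\vartheta_aX^T).$$

Together with (A5), this gives

$$\sum_{a,\nu}\big|p(a,\nu\mid x=z=0)-D^{-1}\mathrm{Tr}(\vartheta_a\tilde v_\nu^T)\big|\le\gamma+46\,n4^n(2\gamma)^{1/4}\le56\,n4^n\gamma^{1/4}.$$

Substitute $D^{-1}\mathrm{Tr}(\vartheta_a\tilde v_\nu^T)$ for the probabilities in (8). By (4) and $P_a^T=\pm P_a$, the result is $\Phi(\omega_0)$ if $\tilde v_\nu=v_\nu$, and $\Phi(\omega_0)^T$ otherwise. Since $\|t_\nu\|_1=3^n$, the substitution changes $\hat\rho$ by at most $\kappa\gamma^{1/4}$. The filter producing $\omega_0$ is the one in Lemma 1. ∎

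**Proof of Fact 1.** If $\gamma\ge1$, then $|\mathrm{Tr}(W\hat\rho)|\le3^n\le\kappa\gamma^{1/4}$. Otherwise Fact 2 applies. Both $\Phi(\omega_0)$ and its transpose belong to $\mathcal C$, so (2) and (12) give $\mathrm{Tr}(W\hat\rho)\ge-\kappa\gamma^{1/4}$. ∎

**Proof of Fact 3.** Repeat the proof of Lemma 1, treating each $x_i$ exactly like $z_i$, with $E$ in the role of the hub. There are $2N$ labels, so (A1) still holds. No operator $R^j$ now acts on $\omega$.

In the labelled model, $T_i$ gives $A_i$ an independent system in a state $\alpha_i^{x_i}$. The proof of Fact 2 applies with $\omega_g=\omega\otimes\bigotimes_i\alpha_i^g$. Absorbing the preparation of $\alpha_i^0$ into $\Phi_i$ gives (12) for $\omega$ itself.

For $p_\rho$, we have $\gamma=0$ and $\hat\rho=\rho$, which proves necessity. Conversely, parties who can obtain $\rho$ by local channels do so and follow the ideal strategy. If they obtain $\rho^T$, they use the complex conjugate of that strategy. ∎

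**Proof of Fact 4.** We use the leftover hash lemma [20] in the following form. Let $\chi_{YK}$ be a subnormalised state with $Y$ classical. Suppose every measurement on $K$ returns $Y$ with total probability at most $P$. Then a uniformly random function $J$ into $G$ satisfies

$$\mathbb E_J\big\|\chi_{J(Y)K}-\tfrac{\mathbb 1}{|G|}\otimes\chi_K\big\|_1\le2\sqrt{|G|P}.\tag{B1}$$

Suppose that a distribution near $p_L$ has a model with $\omega=\sum_\lambda p_\lambda\,\omega_1^\lambda\otimes\omega_2^\lambda$. Apply Lemma 1 to the labels $z_i$ only. Choose the neighbourhood of $p_L$ small enough that $\|q-p_L\|_1\le1/L$.

Below, $o(1)$ denotes a quantity that vanishes as $L\to\infty$, for fixed $\rho$, uniformly over such models. Unless stated otherwise, we condition on $z=0$, whose probability is bounded away from zero.

*Step 1: the hub cannot guess the strings.* Let $\theta=|\langle b_1b_2\rangle-\langle b_1\rangle\langle b_2\rangle|/3>0$. Let $\mathcal T$ be the set of pairs $(y_1,y_2)$ whose empirical means of $b_1$, $b_2$ and $b_1b_2$ are all within $\theta$ of the ideal means. Under $p_L$, Chebyshev's inequality gives

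$$\Pr[(y_1,y_2)\notin\mathcal T]\le\frac3{L\theta^2},\qquad \max_y\Pr[(y,y_2)\in\mathcal T]\le\frac1{L\theta^2}.$$

For the second bound, fix $y$ with empirical mean within $\theta$ of $\langle b_1\rangle$. Its empirical correlation with $y_2$ has expectation within $\theta$ of $\langle b_1\rangle\langle b_2\rangle$. Membership of $\mathcal T$ then requires a deviation of at least $\theta$. The same holds with the parties exchanged, and under $q$ all these probabilities are $o(1)$.

Given $\lambda$, imagine repeating the measurement of $A_2$ on fresh copies of $\omega_2^\lambda$ and $\tau_2^0$, with result $y_2'$. The pair $(y_1,y_2')$ has the same distribution as $(y_1,y_2)$. Moreover, $y_2'$ is independent of $K=K_1\otimes K_2$, because the state of $K$ does not depend on $\lambda$. Any guess $\hat y$ obtained from $K$ therefore satisfies

$$\Pr[\hat y=y_1,\ (y_1,y_2')\in\mathcal T]\le\Pr[(\hat y,y_2')\in\mathcal T]=o(1).$$

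Giving the guesser $J_2(y_2)$ as well multiplies this bound by at most $|G|$.

Apply (B1) to the part of the state with $(y_1,y_2')\in\mathcal T$, which has weight $1-o(1)$. On average over $J_1$, the label $x_1$ is then within $o(1)$ of being uniform and independent of $(x_2,K)$. Symmetrically, on average over $J_2$, the label $x_2$ is within $o(1)$ of being uniform and independent of $K$. Hence some block satisfies

$$\Big\|\chi_{x_1x_2K}-\frac{\mathbb 1}{|G|^2}\otimes\chi_{K_1}\otimes\chi_{K_2}\Big\|_1=o(1),\tag{B2}$$

where $\chi_{K_i}$ is the marginal of $\tau_i^0$. Fix this block.

*Step 2: applying Lemma 2.* Condition the tests (5) and (7) on $z$ and the party's own label $x_i$. Condition (6) on $z$ and both labels. By (B2), these events have probability bounded away from zero. For (5), this uses that the distribution of $x_i$ does not depend on the other auxiliary source. The tests are ideal under $p_L$, so they hold under $q$ with error $o(1)$.

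Define $C^i_g$ with dummies as in the proof of Fact 2, and purify $\tau_i^0$ into $H_i$ to obtain $\Psi_i$. Given $x_i=g$, let $\chi_\pm$ be the subnormalised states of $K_i$ for $s_i=\pm1$. By (B2), $\chi_++\chi_-$ is within $o(1)$ of $\chi_{K_i}$.

By Uhlmann's theorem, an isometry on $H_i$ maps the purification of $\tau_i^0$ to within $o(1)$ of a purification of $\sum_\pm|\pm\rangle\langle\pm|\otimes\chi_\pm$. Reading the sign defines a binary measurement on $H_i$. Dilate it to a Hermitian unitary $U^i_g$. It steers $K_i$ to $\chi_\pm$ up to $o(1)$, so (A2) and (A4) hold with $\delta=o(1)$.

For (A3), take $g=r(1,j)$. Let $\Psi'$ be the purified state of the actual model and the dummies, projected onto $x_1=x_2=g$ and normalised. Conditioning on the second label increases the failure probability in (5) by at most a constant factor. Hence $\|(\hat s_i-C^i_g)\Psi'\|=o(1)$ for both parties. With (6), this gives

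$$\|(C^1_gC^2_g-\hat\beta^1_j)\Psi'\|=o(1).$$

The square of this norm depends only on the state of $K$ and the dummies. By (B2), the estimate also holds for $\Psi$. Combining it with (A2) gives (A3) with $\delta=o(1)$.

*Step 3: the contradiction.* Since $\omega$ is separable, in the chosen block

$$q(x_1=x_2=0,\ a=0,\ \nu\mid z=0)=\mathrm{Tr}(Z\zeta_\nu),$$

where $Z=\sum_\lambda p_\lambda Z_1^\lambda\otimes Z_2^\lambda$ and $0\le Z_i^\lambda\le\mathbb 1$. By Lemma 2, this probability equals $D^{-2}\mathrm{Tr}[\mathcal E^*(Z)\tilde v_\nu]+o(1)$. By (10) and (B2), it also equals $|G|^{-2}D^{-3}\mathrm{Tr}(\rho\bar v_\nu)+o(1)$.

By (4), $\rho$ is therefore within $o(1)$ of $|G|^2D\,\mathcal E^*(Z)$ or of its transpose. Both operators lie in the cone of separable operators. This cone is closed and does not contain $\rho$, which is a contradiction for large $L$. ∎

## Appendix C: Necessity of entanglement in all sources

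Suppose that $\mathcal S_W>0$. Then $\kappa\gamma^{1/4}<3^n$, which implies $\delta=\sqrt{2\gamma}<1/250$. Hence (A9) holds for the operators built in the proof of Fact 2. For anticommuting $g,h\in G_0$, it gives

$$|\mathrm{Re}\langle F^i_{gh}\rangle|\ge1-153\delta .$$

Assume that $\tau_i$ is separable. Then so is $\tau_i^0$ together with its local dummies. Write this state as a mixture of product vectors $\alpha\otimes\alpha'$, and let $\Delta_k(\alpha)=\min_\pm\|(U^i_k\mp\mathbb 1)\alpha\|$. We have

$$\Delta_k(\alpha)^2=2-2|\langle U^i_k\rangle_\alpha|\le2-2\langle U^i_k\rangle_\alpha\langle C^i_k\rangle_{\alpha'} .$$

By (A2), the average of $\Delta_k(\alpha)$ is at most $\delta$.

Since $\mu(g,h)=\pm\mathrm i$, the vector $F^i_{gh}\alpha$ is within $\Delta_g(\alpha)+\Delta_h(\alpha)+\Delta_{g+h}(\alpha)$ of $\pm\mathrm i\alpha$. Averaging gives $|\mathrm{Re}\langle F^i_{gh}\rangle|\le3\delta$. The two bounds force $\delta\ge1/156$, a contradiction. Thus any violation certifies that every auxiliary source is entangled, in addition to $\omega\notin\mathcal C$.
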